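\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Test}{\textsc{CycleTest}}

\title{No Universally Optimal Distributed Algorithm for\\ Approximate Minimum Weight Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distributed algorithm is universally optimal if, on every network, its worst-case running time over all edge weights is within a polylogarithmic factor of that of the best algorithm for that network. Chang et al.~\cite{CCD26} asked whether such algorithms exist for approximating the minimum weight cycle in the CONGEST model. We show that they do not, for every approximation ratio $\alpha$ with $2\le\alpha=o(\log n/\log\log n)$. For each randomized $\alpha$-approximation algorithm there is an undirected $n$-node network of diameter $7$ on which a deterministic algorithm, also correct on all networks, is faster by a factor of $n^{\Omega(1/\alpha)}$. For large constant $\alpha$ the loss is a power that grows with $\alpha$: a network that can be handled in $T$ rounds may force $T^{\Omega(\alpha)}$ rounds.

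The results are unconditional. Their main ingredient is an algorithm for networks built from a sparse random graph. For every choice of weights, it uses its knowledge of the topology to certify that most edges lie on no light cycle, without communicating the weights of those edges across the network.
\end{abstract}

\section{Introduction}

The \emph{minimum weight cycle} (MWC) problem asks for a lightest cycle in an edge-weighted graph. We study it for undirected graphs in the CONGEST model, where the graph is also the communication network and each link carries $O(\log n)$ bits per round. The worst-case complexity of the problem is now fairly well understood. Manoharan and Ramachandran~\cite{MR24} showed that every constant ratio below $2$ requires $\tilde\Omega(n)$ rounds, and that ratio $2+\varepsilon$ is attainable in $\Ot(n^{2/3}+D)$ rounds, where $D$ is the hop diameter. Chang et al.~\cite{CCD26} gave a $(k+1)$-approximation in $\Ot(n^{(k+1)/(2k+1)}+D)$ rounds for every real $k\ge(1+\sqrt5)/2$. They, and independently Chechik, Lifshitz and Mukhtar~\cite{CLM26}, proved nearly matching lower bounds for integer $k$ under the Erd\H{o}s girth conjecture.

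A worst-case bound describes only the hardest networks. Garay, Kutten and Peleg~\cite{GKP98} proposed a more demanding goal: one algorithm that is as fast as possible on \emph{each} network. Haeupler, Wajc and Zuzic~\cite{HWZ21} formalized this as \emph{universal optimality}. On every network $G$, the algorithm must compete with every other correct algorithm, including one designed with $G$ in mind, and both are charged for their worst edge weights on $G$. When the topology is known in advance, universally optimal algorithms exist for minimum spanning tree, approximate minimum cut and several other problems~\cite{HWZ21}. When it is unknown, problems such as minimum spanning tree can still be solved in time polynomial in the optimum for the network, up to a factor of $n^{o(1)}$~\cite{HRG22}.

Chang et al.~\cite[Section 9]{CCD26} asked whether approximate MWC also admits universally optimal algorithms. We answer this question in the negative.

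\subsection{Our Results}

Write $T_{\cA}(G)$ for the number of rounds that an algorithm $\cA$ needs on the network $G$ with worst-case weights. An \emph{$\alpha$-approximation algorithm} must be correct on all networks. Section~\ref{sec:prelim} gives the formal definitions. The notation $\Ot(\cdot)$ hides a fixed power of $\log n$ that does not depend on $\alpha$.

\begin{theorem}[No Universal Optimality]\label{thm:main}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$ and all $2\le\alpha\le c\log n/\log\log n$. For every randomized $\alpha$-approximation algorithm $\cA$ for MWC there are an $n$-node network $G$ of diameter $7$ and a deterministic $\alpha$-approximation algorithm $\cA'$ with
\[
T_{\cA}(G)\ \ge\ n^{c/\alpha}\cdot T_{\cA'}(G).
\]
\end{theorem}

For larger ratios we can say more about the two running times.

\begin{theorem}[Gap for Large Ratios]\label{thm:power}
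In Theorem~\ref{thm:main}, suppose that $\alpha\ge48$, and let $\Delta=\lfloor\sqrt n/3\rfloor^{1/(8\lceil\alpha\rceil)}$. Then $G$ and $\cA'$ can be chosen so that
\[
T_{\cA}(G)=\Omega(\Delta/\log n)\qquad\text{and}\qquad T_{\cA'}(G)=\Ot(\Delta^{24/\alpha}).
\]
\end{theorem}

Let $T^*_\alpha(G)$ be the minimum of $T_{\cA'}(G)$ over all $\alpha$-approximation algorithms $\cA'$. The two theorems immediately give the following.

\begin{corollary}\label{cor:universal}
If $2\le\alpha=o(\log n/\log\log n)$, then no $\alpha$-approximation algorithm runs in $T^*_\alpha(G)\log^{O(1)}n$ rounds on every network $G$. If $\alpha\ge2$ is constant, then none runs in $T^*_\alpha(G)\,n^{o(1)}$ rounds.
\end{corollary}

\begin{corollary}\label{cor:power}
For constants $\alpha\ge48$ and $0<\gamma<\alpha/24$, no $\alpha$-approximation algorithm runs in $T^*_\alpha(G)^{\gamma}\,n^{o(1)}$ rounds on every network $G$.
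\end{corollary}

We have not optimized the constants. Our results do not cover ratios below $2$.

\subsection{Comparison to previous work}

For unweighted girth a statement like Theorem~\ref{thm:main} is easy. The topology determines the answer, so an algorithm designed for $G$ only has to check that it is running on $G$. Verification of this kind is also the reason that \emph{instance} optimality is unattainable~\cite{HWZ21}. With weights, the competing algorithm must be fast for all weight functions on $G$. Very light edges simulate contractions and very heavy edges simulate deletions, so it must in effect handle every minor of $G$.

Our networks contain subgraphs of two copies of a high-girth graph, joined by a matching. This encoding of set disjointness is standard, and it underlies the MWC lower bounds in~\cite{CCD26,CLM26}; see also~\cite{DKO14}. We claim no novelty for the lower bound in Section~\ref{sec:networks}. Our contribution is the upper bound. We show that if the high-girth graph is random, then \emph{every} network arising from two disjoint sets is easier, for \emph{all} weights, once its topology is known.

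The upper bound uses familiar tools for girth approximation: the Moore bound, the fact that balls of radius below half the girth are trees, and clustering around large balls. Confining the search at each vertex to a short list of vertices that might share a light cycle with it appears in the directed girth algorithm of Chechik, Liu, Rotem and Sidford~\cite{CLRS20}. Their lists are obtained from distances to sampled vertices. Ours have to be computed while most edge weights are unknown.

The model in which the topology is known beforehand is called supported CONGEST~\cite{SS13}. Many lower bounds survive in it~\cite{FKRS19}, and Haeupler, Wajc and Zuzic~\cite{HWZ21} showed that for many problems preprocessing helps only with the construction of low-congestion shortcuts. Our proof gives a family of networks on which approximate MWC is polynomially faster in supported CONGEST than in CONGEST, even if the nodes are promised that the network belongs to the family.

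\subsection{Overview of Approach}

\paragraph{Unknown topology.}
Let $H$ be a random graph on $N$ vertices with degrees about $\Delta$. Delete its few short cycles, and give Alice and Bob subsets $X$ and $Y$ of the remaining edges. Their two graphs are joined by a matching of size $N$. A common edge of $X$ and $Y$ creates a $4$-cycle, and otherwise all cycles are long. So a correct algorithm must solve set disjointness, and it spends $\tilde\Omega(\Delta)$ rounds on some network with $X\cap Y=\emptyset$.

\paragraph{Known topology.}
Now let $X$ and $Y$ be disjoint and known to both players, while their weights are arbitrary and private. The players must approximate MWC while sending far fewer than $N\Delta$ weights. They first publish the very light edges. Then, for several phases, they publish at each vertex the few edges that lead most quickly to large balls of the public graph. An unpublished edge can therefore reach little more than each of the published edges next to it. This lets both players compute, for each vertex $v$, a short list containing every vertex that can close a light cycle through an unpublished edge at $v$.

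An edge of $H$ is suspicious if one endpoint is in the list of the other, where the list is computed without that edge. A random edge is unlikely to land in a short list. The lists depend on the weights, which are chosen after $H$, but only through the few published edges. A union bound over all possible publications then shows that few edges are suspicious, whatever the weights are. The players finish by publishing those edges.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$, and we identify a graph with its edge set when the vertex set is clear. A \emph{network} is a connected simple undirected graph on $n$ nodes with distinct $O(\log n)$-bit identifiers. Each node initially knows $n$, the hop diameter $D$, the identifiers of itself and its neighbors, and the weights of its incident edges. In each round it may send $O(\log n)$ bits to each neighbor. Local computation is free. Weights are integers in $[1,W]$, where $W=n^{C}$ for an arbitrary fixed integer $C\ge1$.

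Following~\cite{CCD26}, a \emph{valid output} is a cycle whose weight is at most $\alpha$ times the minimum. Each node, when it stops, outputs the weight of this cycle and its own incident edges on the cycle. An \emph{$\alpha$-approximation algorithm} stops with a valid output with probability at least $2/3$ on every weighted network that has a cycle.

\begin{definition}[Running Time on a Network]
$T_{\cA}(G)$ is the least $T$ such that, for all identifiers and weights on $G$, with probability at least $2/3$ the algorithm $\cA$ stops with a valid output within $T$ rounds.
\end{definition}

Our lower bound uses one fixed assignment of identifiers and our upper bound holds for all assignments. So it does not matter whether identifiers are regarded as part of the network or as part of the input. We use three standard facts.

\begin{fact}[Set Disjointness \cite{KS92,Raz92}]\label{fact:disj}
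Two players holding subsets of an $M$-element set need $\Omega(M)$ bits of communication to decide, with error probability at most $1/3$, whether their subsets are disjoint. This holds even with shared randomness.
\end{fact}

\begin{fact}[Moore Bound, see \cite{ADDJS93}]\label{fact:moore}
For an integer $\kappa\ge1$, a simple graph on $\nu$ vertices with no cycle of at most $2\kappa$ edges has at most $\nu^{1+1/\kappa}+\nu$ edges.
\end{fact}

A walk is \emph{non-backtracking} if it never traverses the same edge twice in a row.

\begin{fact}\label{fact:walks}
In a graph with no cycle of weight at most $2\lambda$, distinct non-backtracking walks of weight at most $\lambda$ from the same vertex end at distinct vertices.
\end{fact}

Indeed, in a forest a non-backtracking walk is determined by its ends. So two distinct such walks with the same ends contain a cycle in their union.

\section{A Family of Networks}\label{sec:networks}

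Let $n$ be large and let $N=\lfloor\sqrt n/3\rfloor$. For graphs $X$ and $Y$ on $[N]$, the network $G_{X,Y}$ consists of the following parts.
\begin{itemize}
\item There are \emph{terminals} $a_1,\dots,a_N,b_1,\dots,b_N$ and \emph{rungs} $a_ib_i$ for $i\in[N]$.
\item There are \emph{private edges} $a_ia_j$ for $ij\in X$ and $b_ib_j$ for $ij\in Y$. We call both $a_ia_j$ and $b_ib_j$ \emph{copies} of $ij$.
\item There are two \emph{hubs} $a$ and $b$. The hub $a$ is joined to $a_i$ by $N+i$ paths of two edges, and $b$ is joined to $b_i$ by $2N+i$ such paths. Each path has its own middle node, called a \emph{relay}.
\item Leaves are attached to the hubs, at least one to each, so that there are exactly $n$ nodes. This is done in the same way for all $X$ and $Y$.
\end{itemize}
There are $4N^2+3N+2\le n-2$ nodes other than the leaves, so the last step is possible. The diameter is $7$, and it is attained by leaves at different hubs. Removing the $N$ rungs separates the \emph{side} of $a$ from the side of $b$.

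\begin{lemma}\label{lem:lower}
Let $H^\circ$ be a graph on $[N]$ in which every cycle has more than $4\alpha$ edges, where $4\alpha<n$. For every $\alpha$-approximation algorithm $\cA$ there are disjoint $X,Y\subseteq H^\circ$ with $T_{\cA}(G_{X,Y})=\Omega(|H^\circ|/(N\log n))$.
\end{lemma}

\begin{proof}
Fix the identifiers. For any $X,Y\subseteq H^\circ$, give weight $1$ to the rungs and private edges of $G_{X,Y}$, and weight $n$ to its other edges. If $ij\in X\cap Y$, then $a_ia_jb_jb_i$ is a cycle of weight $4$, and a valid output has weight at most $4\alpha$.

Suppose instead that $X\cap Y=\emptyset$. A cycle through a hub or a relay has weight at least $n$. Any other cycle becomes, after contracting the rungs, a nonempty closed walk in $H^\circ$ with no repeated edge. Such a walk contains a cycle of $H^\circ$. Hence every cycle of $G_{X,Y}$ has weight more than $4\alpha$.

Let $T$ be the maximum of $T_{\cA}(G_{X,Y})$ over disjoint $X,Y\subseteq H^\circ$, which we may assume is finite. Given arbitrary $X,Y\subseteq H^\circ$, Alice and Bob simulate the two sides of $G_{X,Y}$ for $T$ rounds. They exchange only the messages sent on rungs, which takes $O(TN\log n)$ bits. They answer ``disjoint'' exactly when $a$ has stopped with a value above $4\alpha$. In both cases this is correct with probability at least $2/3$. The lemma follows from Fact~\ref{fact:disj}.
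\end{proof}

For the upper bound we pass to a smaller graph. Given weights on $G_{X,Y}$, let $\Gamma$ be the weighted simple graph whose vertex set $V$ consists of the terminals and the hubs, and put $\nu=|V|=2N+2$. Its edges are the private edges and $3N$ \emph{base edges}. The base edges are the rungs and the edges $aa_i$ and $bb_i$. Each of the latter gets the weight of a lightest two-edge path between its ends. All weights in $\Gamma$ are at most $2W$. In the \emph{two-party problem}, Alice owns the rungs and the edges on the side of $a$, Bob owns the other edges, and each player knows only the weights of the edges that he or she owns.

The relays let each hub learn its whole side quickly, and their numbers let the nodes recognize the network. This gives the next lemma, which is proved in Appendix~\ref{app:simulation}.

\begin{lemma}\label{lem:simulation}
Fix $X$ and $Y$. Suppose that a deterministic two-party protocol finds an $\alpha$-approximate minimum weight cycle of $\Gamma$, for all weights, using $R$ messages with $O(E\log n)$ bits in total. Then there is a deterministic $\alpha$-approximation algorithm $\cA'$ with $T_{\cA'}(G_{X,Y})=O(1+R+E/N)$.
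\end{lemma}

\section{A Faster Algorithm for a Known Topology}\label{sec:upper}

In this section $H$ is a graph on $[N]$ known to both players, and $X$ and $Y$ are disjoint subsets of $H$. We give a protocol $\Test(\lambda)$ for integers $1\le\lambda\le12W$. It either returns a cycle of $\Gamma$ of weight at most $\alpha\lambda$, or correctly reports that no cycle has weight at most $\lambda$.

The protocol has three parameters: a number of phases $h=O(\log n)$, a positive integer $q$, and a size threshold $K>0$. The graph $H$ will have maximum degree at most $2\Delta$. We put
\begin{equation}\label{eq:params}
\kappa=\lfloor\alpha h/2\rfloor,\qquad
m=\left\lceil \nu^{1+1/\kappa}+3\nu+\nu hq(1+\log\nu)\right\rceil,\qquad
I=1+4\Delta/q .
\end{equation}
Section~\ref{sec:lists} defines the lists, Section~\ref{sec:protocol} states the protocol, and Section~\ref{sec:analysis} analyzes it. We choose $H$ in Section~\ref{sec:host} and the parameters in Section~\ref{sec:proofs}.

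\subsection{Candidate Lists}\label{sec:lists}

The lists must depend on the weights only through a short record of what has been published.

\begin{definition}[Transcript]
A \emph{transcript} is a tuple $\tau=(\lambda,P_0,\dots,P_h)$ with the following properties. The number $\lambda$ is an integer in $[1,12W]$. The graph $P_h$ is a simple graph on $V$ with at most $m$ edges, integer weights $w$ in $[1,2W]$, and no cycle of weight at most $2\lambda$. Finally, $P_0\subseteq P_1\subseteq\dots\subseteq P_h$.
\end{definition}

A transcript is specified by $\lambda$ and by the ends, weight and first index of each edge. So for large $n$ there are at most
\begin{equation}\label{eq:count}
12W\bigl(1+2W(h+1)\nu^2\bigr)^m\le 2^{m\log^2 n}
\end{equation}
transcripts.

Fix a transcript. Let $d_s$ be the distance in $P_s$, and for an integer $r$ let $B_s(x,r)=\{u:d_s(x,u)\le r\}$. This ball is empty if $r<0$. For real $k\ge0$, let $\rho_s(x,k)$ be the largest integer $r\in[-1,\lambda]$ with $|B_s(x,r)|\le k$. For $s\ge1$, let
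\[
\sigma_s(z,r)=\sum_{y:\ zy\in P_s\setminus P_{s-1}}\bigl|B_{s-1}(y,r-w(zy))\bigr| .
\]
Thus $\sigma_s(z,r)$ measures how much can be reached from $z$ through the edges that are new in $P_s$. Both $\rho_s$ and $\sigma_s$ are nondecreasing in their second argument.

Let $F$ be an \emph{unweighted} graph on $[N]$. For integers $r\le\lambda$ we define sets $S^F_s(x,r)\subseteq V$ by induction on $s$. Put $S_0^F(x,r)=B_0(x,r)$. For $s\ge1$, the set $S_s^F(x,r)$ is the union of $B_{s-1}(x,r)$ and the following sets, taken over all $z\in B_{s-1}(x,r)$, where $r_z=r-d_{s-1}(x,z)$:
\begin{enumerate}
\item[(i)] $S^F_{s-1}\bigl(y,\ r_z-w(zy)\bigr)$, for every $zy\in P_s\setminus P_{s-1}$;
\item[(ii)] $S^F_{s-1}\bigl(y,\ \rho_{s-1}(y,2\sigma_s(z,r_z)/q)\bigr)$, for every $y$ such that $zy$ is a copy of an edge of $F$.
\end{enumerate}
Rule (ii) crosses an edge whose weight is unknown. Instead of subtracting that weight from the radius, it limits the size of the ball on the other side. Here $zy$ need not be an edge of $\Gamma$, so the sets depend only on $\tau$ and $F$.

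\begin{lemma}\label{lem:size}
The set $S_s^F(x,r)$ is nondecreasing in $r$ and in $F$. Each of its elements belongs to $S_s^{F'}(x,r)$ for some $F'\subseteq F$ with at most $s$ edges. If $F$ has maximum degree at most $2\Delta$, then
\[
|S_s^F(x,r)|\le I^s\,|B_s(x,r)| .
\]
\end{lemma}

\begin{proof}
The first two assertions follow by induction on $s$. The radii in (i) and (ii) are nondecreasing in $r$ and do not depend on $F$, and each application of a rule uses at most one edge of $F$.

For the size bound we first show that, for $s\ge1$,
\begin{equation}\label{eq:disjoint}
|B_{s-1}(x,r)|+\sum_{z\in B_{s-1}(x,r)}\sigma_s(z,r_z)\ \le\ |B_s(x,r)| .
\end{equation}
To each $z\in B_{s-1}(x,r)$ assign a shortest path from $x$ to $z$ in $P_{s-1}$. The sum counts triples $(z,y,u)$ with $zy\in P_s\setminus P_{s-1}$ and $u\in B_{s-1}(y,r_z-w(zy))$. To such a triple assign the walk that follows the chosen path to $z$, then the edge $zy$, and then a shortest path from $y$ to $u$ in $P_{s-1}$. This walk is non-backtracking because $zy\notin P_{s-1}$. It determines the triple, since $zy$ is its only step outside $P_{s-1}$. All the assigned walks are thus distinct non-backtracking walks from $x$ in $P_s$, of weight at most $r\le\lambda$. Fact~\ref{fact:walks} gives~\eqref{eq:disjoint}.

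We now induct on $s$, the case $s=0$ being trivial. For a fixed $z$, the sets in (i) have total size at most $I^{s-1}\sigma_s(z,r_z)$. There are at most $2\Delta$ sets in (ii), and by the definition of $\rho_{s-1}$ each has size at most $I^{s-1}\cdot2\sigma_s(z,r_z)/q$. So $z$ contributes at most $I^s\sigma_s(z,r_z)$ elements, and~\eqref{eq:disjoint} completes the proof.
\end{proof}

\begin{definition}[Lists and Suspicious Edges]\label{def:suspicious}
The \emph{list} of $v\in V$ is $L^F(v)=S_h^F(v,\rho_h(v,K))$. Let $\Pi_\tau(F)$ be the set of all pairs $\{i,j\}$ with $i\ne j$ such that $a_i\in L^F(a_j)$ or $b_i\in L^F(b_j)$. An edge $e\in H$ is \emph{$\tau$-suspicious} if $e\in\Pi_\tau(H\setminus\{e\})$.
\end{definition}

By Lemma~\ref{lem:size}, every $F$ of maximum degree at most $2\Delta$ satisfies
\begin{equation}\label{eq:Q}
|\Pi_\tau(F)|\le Q:=\nu I^hK .
\end{equation}

\subsection{Main Algorithm}\label{sec:protocol}

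The players maintain a weighted \emph{public graph} $P\subseteq\Gamma$, which is initially empty. They \emph{publish} a set of edges as follows. Alice checks whether adding her edges of the set to $P$ would create a cycle of weight at most $\alpha\lambda$. If so, she sends only that cycle, and the protocol returns it. Otherwise she sends the edges with their weights, and they join $P$. Bob then does the same. Therefore
\begin{equation}\label{eq:invariant}
\text{the public graph never contains a cycle of weight at most }\alpha\lambda .
\end{equation}

\begin{algorithm}[h]
\caption{$\Test(\lambda)$ returns a cycle of weight at most $\alpha\lambda$, or reports that no cycle has weight at most $\lambda$.}
\begin{algorithmic}[1]
\State Publish all base edges and all private edges of weight at most $\lambda/h$. Set $P_0\gets P$.\label{line:light}
\For{$s=1,\dots,h$}
  \For{each terminal $z$ and each $i=0,\dots,\lfloor\log\nu\rfloor$}
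    \State Give each private edge $zy\notin P_{s-1}$ the key $w(zy)+\min\{r:|B_{s-1}(y,r)|\ge2^i\}$.
    \State Select $q$ of these edges with smallest keys, or all of them if there are fewer than $q$.
  \EndFor
  \State Publish the selected edges. Set $P_s\gets P$.\label{line:phase}
\EndFor
\State Publish every private edge $uv\notin P_h$ that has an end $v$ with $|B_h(v,\lambda-w(uv))|>K$.\label{line:large}
\State Let $\tau=(\lambda,P_0,\dots,P_h)$. Publish every private edge outside $P$ that is a copy of a $\tau$-suspicious edge.\label{line:suspicious}
\State Report that no cycle has weight at most $\lambda$.\label{line:none}
\end{algorithmic}
\end{algorithm}

In the keys, the minimum of the empty set is $\infty$, and ties are broken in a fixed order. The owner of an edge can make every decision about it from the public graph, $H$, and his or her own weights. The protocol uses $O(h)$ messages.

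\subsection{Analysis}\label{sec:analysis}

We first bound the number of edges that become public before Line~\ref{line:suspicious}.

\begin{lemma}\label{lem:published}
At most $m$ edges join $P$ in Lines~\ref{line:light}--\ref{line:phase}. In particular, the tuple $\tau$ in Line~\ref{line:suspicious} is a transcript. At most $\nu^2/K$ edges join $P$ in Line~\ref{line:large}. If $\alpha\ge14$ and $K\ge\sqrt\nu$, then at most $2\nu$ edges join $P$ in that line.
\end{lemma}

\begin{proof}
By~\eqref{eq:invariant}, the public edges of weight at most $\lambda/h$ form no cycle of at most $2\kappa\le\alpha h$ edges. By Fact~\ref{fact:moore} there are at most $\nu^{1+1/\kappa}+\nu$ of them. There are $3N\le2\nu$ base edges, and each phase selects at most $\nu q(1+\log\nu)$ edges. The total is at most $m$. Since $\alpha\ge2$, the condition on cycles in the definition of a transcript follows from~\eqref{eq:invariant}.

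Orient each edge that joins $P$ in Line~\ref{line:large} as $uv$, where $|B_h(v,\lambda-w(uv))|>K$. It starts more than $K$ non-backtracking walks from $u$ of weight at most $\lambda$, namely $uv$ followed by shortest paths in $P_h$. These walks lie in the public graph. By Fact~\ref{fact:walks}, at most $\nu/K$ of the oriented edges leave any one vertex $u$. This gives the bound $\nu^2/K$.

Now suppose that $\alpha\ge14$ and $K\ge\sqrt\nu$. Call $v$ \emph{large} if $|B_h(v,\lambda)|>K$. Choose a maximal set $Z$ of large vertices whose balls $B_h(\cdot,\lambda)$ are pairwise disjoint. Then $|Z|\le\sqrt\nu$, and every large vertex is within distance $2\lambda$ of $Z$ in $P_h$. Each edge under consideration has weight at most $\lambda$ and a large end. So both its ends are within distance $3\lambda$ of $Z$ in the public graph as it stands after Line~\ref{line:large}.

In that graph, take a shortest path forest rooted at $Z$ that spans the vertices within distance $3\lambda$ of $Z$. Consider those of our edges that are not in the forest. None has both ends in one tree, since it would close a cycle of weight at most $7\lambda$. No two join the same pair of trees, since they would close a cycle of weight at most $14\lambda$. Hence there are at most $\nu+\binom{|Z|}{2}\le2\nu$ edges in all.
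\end{proof}

The next lemma shows that the limit in rule (ii) never excludes a real path.

\begin{lemma}\label{lem:cover}
Suppose that the protocol completes all $h$ phases, and let $0\le s\le h$ and $r\le\lambda$. Consider a path in $\Gamma$ from $x$ to $u$ of weight at most $r$. If it has at most $s$ edges outside $P_0$, and all of them are copies of edges of $F$, then $u\in S_s^F(x,r)$.
\end{lemma}

\begin{proof}
We first claim that, for $s\ge1$, every private edge $zy\notin P_s$ and every integer $r'$ satisfy
\begin{equation}\label{eq:dominate}
|B_{s-1}(y,r'-w(zy))|\le 2\sigma_s(z,r')/q .
\end{equation}
We may assume that the ball is nonempty. Choose $i$ so that its size lies in $[2^i,2^{i+1})$. In phase $s$, the key of $zy$ for this $z$ and $i$ was at most $r'$. As $zy$ was not selected, $q$ edges $zy'$ with keys at most $r'$ were. They belong to $P_s\setminus P_{s-1}$, and each contributes at least $2^i$ to $\sigma_s(z,r')$. This proves~\eqref{eq:dominate}.

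We prove the lemma by induction on $s$. The case $s=0$ is immediate. Let $s\ge1$. If the path lies in $P_{s-1}$, then $u\in B_{s-1}(x,r)\subseteq S_s^F(x,r)$. Otherwise let $zy$ be its first edge outside $P_{s-1}$, traversed from $z$ to $y$. Then $z\in B_{s-1}(x,r)$. The part of the path from $y$ to $u$ has weight at most $r_z-w(zy)$ and at most $s-1$ edges outside $P_0$. By induction,
\[
u\in S_{s-1}^F(y,r_z-w(zy)).
\]
If $zy\in P_s$, rule (i) finishes the proof. If not, then $zy$ is a private edge and a copy of an edge of $F$. By~\eqref{eq:dominate},
\[
r_z-w(zy)\le\rho_{s-1}\bigl(y,2\sigma_s(z,r_z)/q\bigr).
\]
Rule (ii) and monotonicity in the radius now give $u\in S_s^F(x,r)$.
\end{proof}

We can now prove correctness. This is where the players rely on knowing that $X$ and $Y$ are disjoint.

\begin{lemma}\label{lem:correct}
If $\Gamma$ has a cycle of weight at most $\lambda$, then $\Test(\lambda)$ returns a cycle of weight at most $\alpha\lambda$.
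\end{lemma}

\begin{proof}
Every returned cycle has weight at most $\alpha\lambda$. So suppose, for a contradiction, that the protocol reaches Line~\ref{line:none} although $\Gamma$ has a cycle $C$ of weight at most $\lambda$. By~\eqref{eq:invariant}, some edge $uv$ of $C$ never became public. It is a private edge, and hence a copy of some $e\in H$. Since it was not published in Line~\ref{line:large}, we have $\lambda-w(uv)\le\rho_h(v,K)$.

The rest of $C$ is a path from $v$ to $u$ of weight at most $\lambda-w(uv)$. Its edges outside $P_0$ are private and have weight more than $\lambda/h$, so there are fewer than $h$ of them. Because $X\cap Y=\emptyset$, the edge $uv$ is the only copy of $e$ in $\Gamma$. All private edges of the path are therefore copies of edges of $F=H\setminus\{e\}$. Lemma~\ref{lem:cover} gives
\[
u\in S_h^F(v,\lambda-w(uv))\subseteq L^F(v).
\]
Thus $e$ is $\tau$-suspicious, and $uv$ was published in Line~\ref{line:suspicious}. This is a contradiction.
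\end{proof}

\subsection{Choosing the Graph $H$}\label{sec:host}

It remains to bound the number of suspicious edges. A random graph has few of them for all transcripts at once.

\begin{lemma}\label{lem:host}
Let $t\ge3$ be an integer such that $\Delta=N^{1/t}\ge\log^2n$. Put $p=\Delta/N$ and $k=\lceil 11pQ+2m\log^2n\rceil$. For large $n$ there is a graph $H$ on $[N]$ with the following properties.
\begin{enumerate}
\item Its maximum degree is at most $2\Delta$.
\item It has a subgraph $H^\circ$ with at least $N\Delta/4$ edges and no cycle of at most $t$ edges.
\item For every transcript $\tau$, fewer than $(2h+1)k$ edges of $H$ are $\tau$-suspicious.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each pair into $H$ independently with probability $p\le1/2$. By Chernoff bounds, with probability $1-o(1)$ the first property holds and $|H|\ge0.4N\Delta$. The expected number of cycles with at most $t$ edges is at most $\sum_{j=3}^t\Delta^j/(2j)\le\Delta^t=N$. So with probability at least $0.9$ there are at most $10N$ of them. Deleting one edge from each then gives the second property.

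Fix a transcript $\tau$. The map $F\mapsto\Pi_\tau(F)$ is now fixed and does not depend on $H$. Suppose that the first property holds and that at least $(2h+1)k$ edges are suspicious. By Lemma~\ref{lem:size}, each suspicious edge $e$ has a \emph{witness} $F_e\subseteq H\setminus\{e\}$ with $|F_e|\le h$ and $e\in\Pi_\tau(F_e)$. Say that two suspicious edges conflict if one belongs to the witness of the other. The conflict graph has average degree at most $2h$. By Tur\'an's theorem it has an independent set $Z$ of size $k$. The witnesses of the edges in $Z$ avoid $Z$, so monotonicity gives
\[
Z\subseteq\Pi_\tau(H\setminus Z).
\]

We bound the probability that such a $Z$ exists by summing over the possible graphs $F=H\setminus Z$, all of which have maximum degree at most $2\Delta$. By~\eqref{eq:Q}, it is at most
\[
\sum_{F}\ \sum_{\substack{Z\subseteq\Pi_\tau(F)\setminus F\\ |Z|=k}}\Pr[H=F\cup Z]
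\ \le\ \sum_F\Pr[H=F]\left(\frac{\mathrm{e}Q}{k}\right)^k\left(\frac{p}{1-p}\right)^k
\ \le\ \left(\frac{2\mathrm{e}\,pQ}{k}\right)^k\ \le\ 2^{-k}.
\]
By~\eqref{eq:count}, the probability that the first property holds and the third fails is at most $2^{m\log^2n-k}=o(1)$. So all three properties hold together with positive probability.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:power}}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:power}]
Let $\Delta=N^{1/t}$, and choose the parameters as follows.
\[
\begin{array}{l|cccc}
 & t & h & q & K\\ \hline
2\le\alpha<48 & 200 & 400 & \lceil\Delta^{1-1/1600}\rceil & N/\sqrt\Delta\\
\alpha\ge48 & 8\lceil\alpha\rceil & \lceil\alpha\rceil & 1 & \sqrt\nu
\end{array}
\]
In both cases $4\alpha\le t\le100\alpha$. Since $N\ge n^{1/3}$ and $\alpha\le c\log n/\log\log n$, we have
\begin{equation}\label{eq:delta}
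\Delta\ge n^{1/(300\alpha)}\ge(\log n)^{1/(300c)} .
\end{equation}
So Lemma~\ref{lem:host} applies when $c$ is small. Let $H$ and $H^\circ$ be the graphs that it provides. Given $\cA$, Lemma~\ref{lem:lower} yields disjoint $X,Y\subseteq H^\circ$ such that the network $G=G_{X,Y}$ satisfies
\[
T_{\cA}(G)=\Omega(\Delta/\log n).
\]

\paragraph{The competing algorithm.}
The graph $\Gamma$ contains the cycle $a\,a_1\,b_1\,b\,b_2\,a_2$, whose weight is at most $12W$. So $\Test(12W)$ returns a cycle. The players run a binary search that maintains integers $\lambda_0<\lambda_1$, starting from $0$ and $12W$. At all times no cycle has weight at most $\lambda_0$, and $\Test(\lambda_1)$ has returned a cycle. By Lemma~\ref{lem:correct}, a test at the midpoint lets them replace one of the two numbers. When $\lambda_1=\lambda_0+1$, the minimum cycle weight is at least $\lambda_1$, so the cycle returned for $\lambda_1$ is an $\alpha$-approximation.

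There are $O(\log n)$ tests, with $O(h)=O(\log n)$ messages each. Let $\ell$ be the bound from Lemma~\ref{lem:published} on the number of edges sent in Line~\ref{line:large}. By Lemmas~\ref{lem:published} and~\ref{lem:host}, a test sends at most $m+\ell+(2h+1)k+\nu$ edges, where the last term accounts for a returned cycle. Lemma~\ref{lem:simulation} therefore gives a deterministic $\alpha$-approximation algorithm $\cA'$ with
\begin{equation}\label{eq:rounds}
T_{\cA'}(G)=\Ot\bigl((m+\ell+pQ)/N\bigr).
\end{equation}
Note that $\nu\le3N$, so $pQ\le3\Delta I^hK$.

\paragraph{The case $\alpha\ge48$.}
Here $N=\Delta^{8h}$ and $\kappa\ge\alpha h/3$. Thus $\nu^{1/\kappa}\le3\Delta^{24/\alpha}$, and $m=\Ot(N\Delta^{24/\alpha})$ by~\eqref{eq:params}. We may take $\ell=2\nu$. Since $I=1+4\Delta\le\Delta^2$,
\[
pQ\le3\Delta\cdot\Delta^{2h}\cdot\sqrt{3N}\le6\Delta^{6h+1}\le6N .
\]
By~\eqref{eq:rounds}, $T_{\cA'}(G)=\Ot(\Delta^{24/\alpha})$. This gives the two bounds in Theorem~\ref{thm:power}.

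\paragraph{The case $2\le\alpha<48$.}
Here $N=\Delta^{200}$ and $\kappa\ge400$. Thus $\nu^{1/\kappa}\le3\sqrt\Delta$, and $m=\Ot(Nq)$. We may take $\ell=\nu^2/K\le9N\sqrt\Delta$. Since $I\le5\Delta^{1/1600}$, we have $I^h=O(\Delta^{1/4})$ and $pQ=O(N\Delta^{3/4})$. By~\eqref{eq:rounds}, $T_{\cA'}(G)=\Ot(\Delta^{1-1/1600})$.

\paragraph{The ratio.}
In both cases $T_{\cA}(G)/T_{\cA'}(G)\ge\Delta^{1/1600}/\log^{C'}n$ for large $n$, where $C'$ is an absolute constant. If $c$ is small enough, then~\eqref{eq:delta} gives $\Delta^{1/3200}\ge\log^{C'}n$. The ratio is then at least $\Delta^{1/3200}\ge n^{c/\alpha}$, which proves Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that approximate minimum weight cycle has no universally optimal CONGEST algorithm for any ratio $2\le\alpha=o(\log n/\log\log n)$. On our networks a general algorithm must verify that two edge sets are disjoint, and this costs more than solving the problem for arbitrary weights once disjointness is known.

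Three questions remain. The first concerns ratios below $2$, including the exact problem. Our lists are short because public balls of radius $\lambda$ are trees, and this is guaranteed only for $\alpha\ge2$. The second is whether, for each fixed $\alpha$, some algorithm runs in $T_\alpha^*(G)^{O(\alpha)}n^{o(1)}$ rounds on every network. By Corollary~\ref{cor:power}, this exponent would be best possible up to a constant factor. The third is to identify a natural parameter of the network that determines the complexity of approximate MWC when the topology is known.

\appendix
\section{Deferred proofs}
\subsection{Proof of Lemma~\ref{lem:simulation}}\label{app:simulation}

\begin{proof}
The graph $G=G_{X,Y}$ and the two-party protocol are built into $\cA'$. The algorithm first tests whether the network is isomorphic to $G$, and it simulates the protocol if so.

\paragraph{Recognizing the network.}
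Each node tries to obtain a \emph{name}, which is a node of $G$. In $G$, leaves have degree $1$, relays have degree $2$, terminals have degree between $N+2$ and $4N$, and hubs have degree at least $N^2>4N$. So a node's degree determines its role. A terminal determines its name from its number of neighbors of degree $2$, which is $N+i$ for $a_i$ and $2N+i$ for $b_i$. It then hands out the names of its relays in any order. Each hub learns its name from a relay and hands out the names of its leaves. On a network isomorphic to $G$, this takes $O(1)$ rounds and produces an isomorphism, whatever the identifiers are.

On an arbitrary network the nodes run this procedure for the same number of rounds, and then exchange names with their neighbors. A node raises a flag if the number of nodes differs from that of $G$, if it has no name, or if its neighbors' names are not exactly the neighbors of its own name in $G$, each appearing once. Flags are flooded for $D$ rounds.

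If there is no flag, then the set of names in use is closed under adjacency in the connected graph $G$. The naming is therefore onto, hence a bijection, and hence an isomorphism. If there is a flag, the nodes collect the whole weighted network at one node and solve the problem exactly. On $G$ itself no flag is raised, and $D=7$.

\paragraph{Simulating the protocol.}
Each relay sends the weights of its two edges to its hub. Each terminal has at most $N$ edges to other terminals and more than $N$ relays, so it can forward the weights of these edges through distinct relays. After $O(1)$ rounds the hub $a$ knows Alice's input and $b$ knows Bob's. The hubs are joined by $N$ edge-disjoint paths of five edges, one through each rung. By pipelining along these paths, they deliver a message of $M$ bits, followed by an end marker, in $O(1+M/(N\log n))$ rounds. The whole protocol takes $O(R+E/N)$ rounds.

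\paragraph{Producing the output.}
A cycle of $\Gamma$ lifts to a cycle of $G$ of the same weight. A cycle of $G$ that uses at most one relay of each terminal maps to a cycle of $\Gamma$ of no larger weight. Every other cycle of $G$ consists of a hub, a terminal and two of their common relays, and the hub knows its weight. So the lighter of the protocol's cycle and the best such $4$-cycle is an $\alpha$-approximation in $G$.

This cycle has $O(N)$ edges, so both hubs learn it in $O(1)$ further rounds. Each node needs only its weight and at most two incident edges. The hubs deliver this information directly to relays and leaves, and through one relay to each terminal, in $O(1)$ rounds.
\end{proof}

\end{document}
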